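\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\SL}{\on{SL}_n}
\newcommand{\GL}{\on{GL}_n}
\newcommand{\PGL}{\on{PGL}_n}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\rk}{\on{rk}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Res}{\on{Res}}
\newcommand{\pdeg}{\on{pdeg}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
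\newtheorem{remark}[theorem]{Remark}

\title[Mirror symmetry with an arbitrary twist]{Mirror symmetry for parabolic Higgs bundles with an arbitrary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topological mirror symmetry for strongly parabolic $\SL$- and $\PGL$-Higgs bundles is known when the twisting line bundle $M$ is canonical or has degree greater than $2g-2$. We prove it for $\deg M\geq 2g-2-\tau$, where $\tau>0$ is an explicit function of the degree and the parabolic weights which can be arbitrarily large. For every line bundle $M$ we prove it with explicit correction terms, and we show that in positive genus these terms vanish exactly in the above range. The same results hold for the independence of the degree and the weights for $\GL$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topological mirror symmetry and the twisting line bundle}
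Let $X$ be a smooth complex projective curve of genus $g$ with canonical bundle $K$. Hausel and Thaddeus \cite{HT} conjectured that the $E$-polynomial of the moduli space of $\SL$-Higgs bundles on $X$ equals a twisted stringy $E$-polynomial of the moduli stack of $\PGL$-Higgs bundles. Groechenig, Wyss and Ziegler \cite{GWZ} proved this by $p$-adic integration, and Maulik and Shen \cite{MS} gave a sheaf-theoretic proof. There are motivic refinements \cite{LW,HPL} and a version for non-coprime degrees \cite{MS2}. In the parabolic setting, Gothen and Oliveira \cite{GO} treated full flags in ranks $2$ and $3$. Arbitrary ranks and flags are due to Su, Wang and Wen \cite{SWW} and to S.~Shen \cite{Sh}, whose theorems are our starting point. Types $B$ and $C$ are studied in \cite{WWW}.

The Higgs field takes values in a line bundle $M$, with poles at the marked points. All of these results assume
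\begin{equation}\label{eq: old range}
M=K\quad\text{or}\quad \deg M>2g-2.
\end{equation}
This condition makes the moduli spaces of stable objects smooth, which both methods of proof require. In genus $0$ and $1$, \cite{Sh} assumes in addition that the Hitchin base contains sufficiently generic spectral curves. Outside the range (\ref{eq: old range}) the deformation theory is obstructed in general, and the Hitchin map need not have any abelian variety as a fiber.

\subsection{Mirror symmetry for an arbitrary twist}
In this paper $g\geq 0$ and $M$ are arbitrary, and nothing is assumed about spectral curves. We fix $n\geq 2$, a non-empty finite set $D\subset X$, and multiplicities $m_{x,1},m_{x,2},\dots$ of a flag at each $x\in D$. Trivial flags are allowed, so the non-parabolic case is included. We list the parabolic weights $\ba$ at $x$ \emph{with multiplicity} as $\alpha_{x,1},\dots,\alpha_{x,n}\in[0,1)$, and we always assume that they are generic for the degree under consideration. We write $\cM_G^{d,\ba}$ for the moduli space of stable $M$-twisted strongly parabolic $G$-Higgs bundles of degree $d$. For $G=\PGL$ it is a stack with a natural $\mu_n$-gerbe $\beta$. As in \cite{Sh}, put
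\begin{equation}\label{eq: d prime}
d'=d+\binom n2(\deg M+\deg D)-\sum_{x,a}\binom{m_{x,a}}2 .
\end{equation}
In stringy $E$-polynomials we take the fermionic shift to be half of the \emph{expected} codimension of the fixed locus. This is the usual shift when (\ref{eq: old range}) holds.

Let $\mu=(d+\sum_{x,i}\alpha_{x,i})/n$ be the parabolic slope, and let $\{\cdot\}\in[0,1)$ denote the fractional part. We define
\begin{equation}\label{eq: tau}
\tau(d,\ba)=\min\ \frac1r\left(\Big\{\sum_{x\in D}\sum_{l=1}^r\alpha_{x,i_l}-r\mu\Big\}+\sum_{x\in D}\sum_{l=1}^r\{\alpha_{x,j_l}-\alpha_{x,i_l}\}\right).
\end{equation}
The minimum is over $1\leq r\leq n/2$ and over all choices, made separately for each $x$, of $2r$ distinct indices $i_1,\dots,i_r,j_1,\dots,j_r$. If $\on{gap}(\ba)=\sum_x\min_{i\neq j}\{\alpha_{x,j}-\alpha_{x,i}\}$, then
\[
0\leq\on{gap}(\ba)<\tau(d,\ba)<\on{gap}(\ba)+1.
\]

\begin{theorem}\label{thm: range}
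Let $\ba$ be generic for $d$ and $\ba'$ generic for $e$. Assume that $\deg M\geq 2g-2-\tau(e,\ba')$.

(a) If $\deg M\geq 2g-2-\tau(d,\ba)$, then
\[
E(\cM^{d,\ba}_{\SL})=E_{st}(\cM^{e,\ba'}_{\PGL},\beta^{d'})\quad\text{and}\quad E(\cM^{d,\ba}_{\GL})=E(\cM^{e,\ba'}_{\GL}).
\]

(b) If $g\geq1$ and $\deg M<2g-2-\tau(d,\ba)$, then both equalities are false.
\end{theorem}

Part (a) covers every $M$ with $\deg M\geq 2g-2$, in every genus, so it contains Theorem 1.1 of \cite{Sh}. For full flags with nearly equidistant weights, $\on{gap}(\ba)$ is close to $\deg D/n$. Hence \emph{every} line bundle $M$ satisfies mirror symmetry for suitable weights once there are more than $n(2g-2-\deg M)$ full flags.

Theorem \ref{thm: range} comes from an identity with no condition on $M$. Let $\cV_G^{d,\ba}$ be the moduli space of stable chains of parabolic Higgs bundles $(E_i,\phi_i)$ and morphisms
\[
\psi:(E_i,\phi_i)\longrightarrow (E_{i+1},\phi_{i+1})\otimes KM^{-1},
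\]
where $\bigoplus E_i$ has the prescribed rank, degree and weights. The chains with one term form the open and closed subspace $\cM_G^{d,\ba}$. Borrowing a term from Vafa--Witten theory \cite{TT}, we call its complement the \emph{monopole branch}. We set
\[
\mathbb E(\cV)=\sum_{\cZ\in\pi_0(\cV)}(uv)^{\nu(\cZ)}E(\cZ;u,v),
\]
where $\nu$ is half of the expected codimension of the direct sums $\bigoplus(E_i,\phi_i)$ among all Higgs bundles. The stringy version $\mathbb E_{st}$ is formed by the same rule, see Definition \ref{def: completed}.

\begin{theorem}\label{thm: all M}
Let $\ba$ be generic for $d$ and $\ba'$ generic for $e$. For every line bundle $M$ we have

(a) $\mathbb E(\cV^{d,\ba}_{\SL})=\mathbb E_{st}(\cV^{e,\ba'}_{\PGL},\beta^{d'})$,

(b) $\mathbb E(\cV^{d,\ba}_{\GL})=\mathbb E(\cV^{e,\ba'}_{\GL})$.
\end{theorem}

Over a finite field we obtain the following extension of Theorem 1.2 of \cite{Sh}.

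\begin{theorem}\label{thm: finite field}
Let $X$, $M$ and the points of $D$ be defined over $k=\mathbb F_q$, with $\on{char}k>n$. Then $\sum_{y\in\cV^{d,\ba}_{\GL}(k)}q^{\nu(y)}$ is independent of $d$ and of the generic weights $\ba$. This number is an upper bound for $\#\cM^{d,\ba}_{\GL}(k)$, and it is attained if $\deg M\geq 2g-2-\tau(d,\ba)$.
\end{theorem}

We do not treat non-generic weights. If both $(d,\ba)$ and $(e,\ba')$ violate the bound, Theorem \ref{thm: all M} computes the defect of the uncorrected identities, but we do not decide in general whether the corrections on the two sides can cancel. For $n=2$, trivial flags and $g\geq 2$, the uncorrected mirror identity holds if and only if $\deg M\geq2g-2$, see Example \ref{ex: rank two}.

The proof expresses the weighted point-count of $\cV$ through Higgs bundles twisted by a line bundle $M_+$ of large degree, to which the results of \cite{Sh} apply. The link is a quadratic function $Q$ of the Higgs field. Maulik and Shen \cite{MS} introduced such a function to pass from large degree to $K$. Kinjo and Masuda \cite{KM} showed that its critical locus can be taken to be a moduli space of sheaves on a local Calabi--Yau threefold, and Kinjo and Koseki \cite{KK} deduced degree independence for the vanishing cycle cohomology of these spaces, for $\GL$ and without marked points. Lemmas \ref{lemma: critical} and \ref{lemma: stability} adapt the description of \cite{KM} to parabolic bundles.

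The main new step is Proposition \ref{prop: comparison}, which turns the exponential sum of $Q$ into a point-count with positive weights. The critical locus of $Q$ carries an action of $\Gm^2$, but only the diagonal acts on the ambient moduli space. We deform $Q$ to a function on a space where all of $\Gm^2$ acts, and then move the cocharacter used for the Bia\l ynicki-Birula decomposition until the function has weight one. This is an elementary relative of dimensional reduction \cite{BBS} and of hyperbolic localization for vanishing cycles \cite{De}.

\subsection{Structure of the article}
Section \ref{section: sums} contains the facts about point-counts and exponential sums that we need. In Section \ref{section: moduli} we introduce the moduli spaces and state what we use from \cite{Sh}. In Section \ref{section: comparison} we compare the twists $M$ and $M_+$. In Section \ref{section: monopole} we determine when the monopole branch is empty. The theorems are proved in Section \ref{section: proofs}.

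\section{$E$-polynomials, point-counting and exponential sums}\label{section: sums}

\subsection{$E$-polynomials and point-counting}
Let a finite abelian group $\Gamma$ act on a quasi-projective scheme $Y$, and let $\cL$ be the rank one local system attached to a $\mu_n$-torsor on $\cZ=[Y/\Gamma]$. Over $\mathbb C$, we write $E(\cZ,\cL)$ for the $E$-polynomial of $H^*_c(\cZ,\cL)$. Over $k=\mathbb F_q$, we put
\begin{equation}\label{eq: twists}
\#(\cZ,\cL)=\sum_{z\in\cZ(k)_{\on{iso}}}\frac{\tr(\on{Fr},\cL_z)}{|\on{Aut}(z)|}=\frac1{|\Gamma|}\sum_{\eta\in\Gamma}\ \sum_{y\in Y_\eta(k)}\tr(\on{Fr},\cL_y),
\end{equation}
where $Y_\eta$ is the form of $Y$ whose Frobenius is twisted by $\eta$.

\begin{theorem}[\cite{Ka}; \cite{GWZ}, Theorem 2.19 and its proof]\label{thm: Katz}
Let $R\subset\mathbb C$ be a finitely generated ring containing $1/n$ and the $n$-th roots of unity. Let $(\cZ_i,\cL_i)$ be finitely many pairs as above over $R$, and let $c_i,\nu_i\in\mathbb Z$. If $\sum c_iq^{\nu_i}\#(\cZ_i,\cL_i)=0$ for every homomorphism $R\to\mathbb F_q$, then $\sum c_i(uv)^{\nu_i}E(\cZ_i,\cL_i)=0$.
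\end{theorem}

The stacks in \cite{GWZ} are smooth. The general case reduces to this one by an equivariant stratification, since both invariants are additive.

\subsection{Exponential sums and torus actions}\label{subsection: torus}
Let $k=\mathbb F_q$ have characteristic greater than $n$, and let $\epsilon:k\to\mathbb C^\times$ be a non-trivial additive character. We consider the following data:
\begin{itemize}
\item a smooth quasi-separated algebraic space $Y$ of finite type over $k$, with an action of a split torus $T$;
\item a regular function $W$ with $W(ty)=w(t)W(y)$ for a character $w$ of $T$;
\item a function $f:Y(k)\to\mathbb C$ which is the product of a locally constant function on $Y$ and the trace function of a $\mu_n$-torsor.
\end{itemize}
A $\mu_n$-torsor on an affine space is geometrically trivial. Hence the pull-back of $f$ to any affine space is constant.

Let $\sigma$ be a cocharacter with $\langle w,\sigma\rangle>0$, and let $y\in Y^\sigma(k)$ be a fixed point. Let $C_\sigma(y)$ be the space of $\sigma$-equivariant maps $\mathbb A^1\to Y$ sending $0$ to $y$. It maps to $Y$ by evaluation at $1$. By \cite{Dr}, Section 1.4, it is a smooth affine scheme contracted to a point by $\sigma$, and its tangent space there is the part of $T_yY$ of positive weight. It is therefore equivariantly isomorphic to that vector space. We define
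\[
I_\sigma(y)=\sum_{z\in C_\sigma(y)(k)}\epsilon(W(z)).
\]

\begin{lemma}\label{lemma: local sums}
(a) If $dW(y)\neq0$, then $I_\sigma(y)=0$.

(b) If $dW(y)=0$ and $\langle w,\sigma\rangle=1$, then $I_\sigma(y)=q^{\dim C_\sigma(y)}$.
\end{lemma}

\begin{proof}
On $C_\sigma(y)$ the function $W$ is weighted homogeneous of degree $a=\langle w,\sigma\rangle$. It is thus the sum of a linear form in the coordinates of weight $a$, namely $dW(y)$, and a polynomial in the coordinates of smaller weight. The covector $dW(y)$ vanishes on all other weight spaces of $T_yY$. Both claims follow.
\end{proof}

Now let $\cX$ be a separated $T$-stable open subspace of the critical locus of $W$. We put
\[
S(\sigma)=\sum_{y\in\cX^\sigma(k)}f(y)I_\sigma(y).
\]
By the $\rho$-limit of a point $y$ we mean $\lim_{t\to0}\rho(t)y$.

\begin{lemma}\label{lemma: rotation}
Let $\rho$ be a cocharacter such that every point of $\cX^\sigma$ has a $\rho$-limit in $\cX$. Then $S(N\sigma+\rho)=S(\sigma)$ for $N\gg0$.
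\end{lemma}

\begin{proof}
Put $\sigma'=N\sigma+\rho$. Only finitely many stabilizers and tangent weights occur on $Y$. So for $N\gg0$ we have $Y^{\sigma'}=Y^\sigma\cap Y^\rho$, and a tangent weight $\chi$ is positive on $\sigma'$ if and only if $(\langle\chi,\sigma\rangle,\langle\chi,\rho\rangle)$ is lexicographically positive.

Let $y\in\cX^{\sigma'}(k)$. The action of $\sigma$ on $C_{\sigma'}(y)$ has non-negative weights, so taking $\sigma$-limits gives a projection onto $C=C_{\sigma'}(y)^\sigma$. We use twice that an equivariant map between affine spaces with positive weights is an isomorphism if its differential at the origin is one. First, $C$ is the cell $C_\rho(y)$ of the smooth space $Y^\sigma$. Second, the fiber of the projection over $z\in C$ is $C_\sigma(z)$. Indeed, the differentials in question form an equivariant map of vector bundles on $C$ which is invertible at $y$, and hence everywhere. Therefore
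\[
f(y)I_{\sigma'}(y)=\sum_{z\in C(k)}f(z)I_\sigma(z).
\]
By Lemma \ref{lemma: local sums} (a), only critical points $z$ contribute. These lie in $\cX$, because their limit $y$ does and $\cX$ is open and $T$-stable in the critical locus. Conversely, every point of $\cX^\sigma(k)$ has a unique $\rho$-limit in $\cX$. Summing over $y$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor: rotation}
Let $T=\Gm^2$, and let $\sigma_0,\sigma_1$ be linearly independent cocharacters with $\langle w,\sigma_i\rangle>0$. Assume that every point of $\cX$ has a $\sigma_0$-limit and a $\sigma_1$-limit in $\cX$, and that $\cX^\sigma$ is proper for $\sigma$ in the interior of the cone spanned by $\sigma_0$ and $\sigma_1$. Then $S(\sigma_0)=S(\sigma_1)$.
\end{corollary}

\begin{proof}
Finitely many rays divide the cone into chambers, inside which the fixed loci and the cells do not change. Lemma \ref{lemma: rotation} compares each boundary ray with the adjacent chamber. By properness, it also compares each interior ray with both adjacent chambers.
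\end{proof}

\section{Moduli spaces of parabolic Higgs bundles and of triples}\label{section: moduli}

\subsection{Higgs bundles and triples}
The base field $k$ is $\mathbb C$ or a finite field of characteristic greater than $n$, and $D\subset X(k)$. We put $M'=K\otimes M^{-1}$. The parabolic degree $\pdeg$ is the degree plus the sum of all weights. Subbundles and quotients carry the induced parabolic structures. The weights $\ba$ are \emph{generic} for $d$ if no choice of a rank $0<r<n$, an integer degree and $r$ of the $n$ weights at each $x\in D$ gives parabolic slope $\mu$.

Fix a line bundle $L$ of degree $d$. For a parabolic bundle $E$ with determinant $L$, let $\fp=\fp_E$ be the sheaf of trace-free endomorphisms preserving the flags. The trace form identifies $\fp^\vee$ with the sheaf of trace-free endomorphisms with simple poles along $D$ whose residues are nilpotent with respect to the flags. In particular $\fp\subset\fp^\vee$. An $M$-twisted strongly parabolic $\SL$-Higgs field is a section of $\fp^\vee\otimes M$.

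\begin{definition}
A \emph{triple} $(E,\phi,\psi)$ consists of $E$ as above and sections
\[
\phi\in H^0(\fp^\vee\otimes M),\qquad\psi\in H^0(\fp\otimes M'),\qquad [\phi,\psi]=0.
\]
It is \emph{stable} if every non-zero proper subbundle invariant under both $\phi$ and $\psi$ has parabolic slope less than $\mu$.
\end{definition}

Stable triples are bounded in terms of $n$, $g$, $\deg M$ and $\deg D$. Indeed, if two consecutive Harder--Narasimhan slopes of the underlying bundle differ by more than $\max(\deg M(D),\deg M')$, then the corresponding subbundle is invariant, and stability bounds the difference by $n\deg D$.

Triples are parabolic Higgs sheaves with coefficients in $M(D)\oplus M'$, subject to closed conditions. By Yokogawa \cite{Yo}, the stable ones have a quasi-projective moduli space $\cX$, and the characteristic polynomial of $(\phi,\psi)$ defines a proper map from $\cX$ to an affine space. Here we use that semistable implies stable for generic weights. The torus $T=\Gm^2$ acts by $(t_1\phi,t_2\psi)$, and its weights on that affine space are non-zero pairs of non-negative integers. This gives:

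\begin{lemma}\label{lemma: limits}
Let $\sigma=(a,c)$ with $a,c\geq0$. Then every point of $\cX$ has a $\sigma$-limit. If $a,c>0$, then $\cX^\sigma$ is proper.
\end{lemma}

We define $\cV=\cV^{d,\ba}_{\SL}$ to be the fixed locus of $(0,1)$ in $\cX$. A stable triple has only scalar endomorphisms. So a geometric point of $\cV$ has a grading $E=\bigoplus E_i$, unique up to shift, for which $\phi$ has degree $0$ and $\psi$ has degree $1$. We write $\fp=\bigoplus\fp_j$ for the induced grading. The grading is trivial exactly when $\psi=0$. Hence $\cM=\cM^{d,\ba}_{\SL}$ is open and closed in $\cV$.

Over $\mathbb C$ these spaces depend on $L$ only through $d$. Letting $L$ vary and allowing $\phi$ to have a trace gives $\cV^{d,\ba}_{\GL}\supset\cM^{d,\ba}_{\GL}$.

\subsection{The $\SL$-side and the $\PGL$-side}
The group $\Gamma=\on{Pic}^0(X)[n]$ acts by tensor product, and
\[
\cV^{d,\ba}_{\PGL}=[\cV/\Gamma],\qquad \cM^{d,\ba}_{\PGL}=[\cM/\Gamma].
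\]
As in \cite{Sh}, Remark 4.16, we rigidify the elements of $\Gamma$ at a marked point, so that $\Gamma$ acts on the stack of parabolic bundles with determinant $L$. The quotient is a $\mu_n$-gerbe $\beta$ over the stack of parabolic $\PGL$-bundles of degree $d$, and we pull it back to all our moduli stacks. Each power $\beta^c$ defines a $\mu_n$-torsor on the inertia stack, and so a local system $\cL_\gamma^c$ on $[\cV^\gamma/\Gamma]$ for each $\gamma\in\Gamma$, see \cite{HT}, Section 4.

At a point of $\cV^\gamma$ there is an isomorphism $E\cong E\otimes\gamma$, unique up to a scalar. It acts on $\fp$ by conjugation and preserves the grading. We write $\fp^\gamma$ for the invariants. For a vector bundle $\mathfrak q$ on $X$ put
\[
\delta_M(\mathfrak q)=\chi(\mathfrak q^\vee\otimes M)-\chi(\mathfrak q)=\rk\mathfrak q\cdot\deg M-2\deg\mathfrak q.
\]
Thus $\delta_M(\fp)$ is the expected dimension of $\cM$. We define locally constant functions
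\[
F_M=\tfrac12\big(\delta_M(\fp)-\delta_M(\fp^\gamma)\big),\qquad \nu=\tfrac12\big(\delta_M(\fp)-\delta_M(\fp^\gamma_0)\big).
\]
They take integer values, because $\fp^\gamma$ and $\fp^\gamma_0$ are generically Levi subalgebras. They agree on $\cM^\gamma$.

\begin{remark}\label{rk: shift}
If (\ref{eq: old range}) holds, then $F_M$ is the usual fermionic shift. In this case the complex $[\fp\to\fp^\vee\otimes M]$ has hypercohomology only in degree one. So the $\zeta$-eigenspace of $\gamma$ on the tangent space of $\cM$ has dimension $\rk\fp^{(\zeta)}\deg M-\deg\fp^{(\zeta)}-\deg\fp^{(1/\zeta)}$, where $\fp^{(\zeta)}$ is the $\zeta$-eigenbundle. This is symmetric under $\zeta\mapsto1/\zeta$, so the shift is half of the codimension.
\end{remark}

\begin{definition}\label{def: completed}
For $G=\SL$ or $\GL$, we put $\mathbb E(\cV_G)=\sum_{\cZ\in\pi_0(\cV_G)}(uv)^{\nu(\cZ)}E(\cZ)$, with $\nu$ taken for $\gamma=1$. We put
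\[
\mathbb E_{st}(\cV_{\PGL},\beta^c)=\sum_{\gamma\in\Gamma}\ \sum_{\cZ\in\pi_0([\cV^\gamma/\Gamma])}(uv)^{\nu(\cZ)}E(\cZ,\cL^c_\gamma).
\]
The part of this sum with $\psi=0$ is $E_{st}(\cM_{\PGL},\beta^c)$. Replacing $uv$ by $q$ and $E$ by $\#$ defines the weighted point-counts $\#_\nu\cV_G$ and $\#^c_{\nu,st}\cV_{\PGL}$, and the stringy point-count $\#^c_{st}\cM_{\PGL}$.
\end{definition}

Whenever we use stringy point-counts, we assume that $\Gamma$ and $\mu_n$ are constant over the base.

\subsection{Twists of large degree}
Let $M_+$ be a line bundle of sufficiently large degree. We write $\cM_{+,G}$ for the corresponding moduli spaces of Higgs bundles, which are smooth. For an open subset $U$ of the Hitchin base, $\cM_{+,G}|_U$ denotes its preimage.

\begin{prop}[\cite{Sh}]\label{prop: input}
(a) Let $k=\mathbb C$. Let $U$ be a non-empty open subset of the trace-free Hitchin base, and let $d'_+$ be given by (\ref{eq: d prime}) for $M_+$. For suitable determinants and a model over a sufficiently large finitely generated ring $R\subset\mathbb C$, we have
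\[
\#\cM^{d,\ba}_{+,\SL}|_U=\#^{d'_+}_{st}\cM^{e,\ba'}_{+,\PGL}|_U
\]
after every base change $R\to\mathbb F_q$.

(b) Let $k$ be finite, and let $U$ be a non-empty open subset of the $\GL$-Hitchin base. Then $\#\cM^{d,\ba}_{+,\GL}|_U$ is independent of $d$ and $\ba$.
\end{prop}

\begin{proof}
For the whole base, these are the identities established in Section 6 of \cite{Sh} to prove its Theorems 1.1 and 1.2.\footnote{The argument there is written out for one marked point and $g\geq2$. Those theorems are stated for any $D$ and $g$, provided that the locus $\mathcal A^0$ below is non-empty.} They are obtained by showing that two $p$-adic integrals agree on the Hitchin fiber over almost every $\mathbb F_q[[t]]$-point of the base, and then integrating over the base. See Proposition 4.19, Theorem 3.7, Remark 3.8 and Section 6.2 there. Integrating over $U(\mathbb F_q[[t]])$ instead, and applying Theorem 2.6 there to the preimages of $U$, gives the statement.

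It remains to check the hypothesis of \cite{Sh} that a certain open subset $\mathcal A^0$ of the base is non-empty. It consists of the integral spectral curves which are smooth away from $D$ and have the generic local form of \cite{Sh}, Remark 4.7, above $D$. For $\deg M_+\gg0$ the coefficients of the characteristic polynomial separate jets of any fixed order. The local form is a non-empty open condition on finite jets along $D$. A singularity at a given point of the ambient surface away from $D$ imposes three independent conditions on the constant coefficient, so the general curve has none. Finally, integrality is an open condition, and it holds if the polynomial is Eisenstein at one point. The same arguments apply in trace zero.
\end{proof}

\section{Comparison between twists}\label{section: comparison}

\subsection{Triples as critical points}\label{subsection: chart}
Choose a closed point $z_0\notin D$, and put
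\[
Z=2Nz_0,\qquad M_+=M(Z).
\]
We take $N$ so large that the following conditions hold. By boundedness, the required size depends only on numerical data.
\begin{enumerate}
\item[(i)] $\deg M'(-Z)<0$, and Proposition \ref{prop: input} applies to $M_+$.
\item[(ii)] $H^0(\fp_E\otimes M'(-Z))=0$ for every stable triple $(E,\phi,\psi)$.
\item[(iii)] There is a map $s:M'\to M_+$ which does not vanish at $z_0$.
\end{enumerate}
We fix such an $s$. Note that $M'\otimes M_+=K(Z)$. We write $\Res$ for the $k$-valued residue at $z_0$. For an $M_+$-twisted Higgs field $\theta$ we put
\[
Q(\theta)=\tfrac12\Res\big(\tr(\theta^2)/s\big).
\]
This is the pull-back of a linear function on the trace-free Hitchin base. From now on, $U$ is the open subset $\{Q\neq0\}$ of that base.

Consider the objects $(E,\theta,\lambda)$ with
\[
\theta\in H^0(\fp^\vee\otimes M_+),\qquad\lambda\in H^0(\fp\otimes M'|_Z).
\]
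For $b\in\mathbb A^1$ we define a function on their moduli stack by
\begin{equation}\label{eq: W}
W_b=\Res\tr\big(\lambda\theta-\tfrac b2\,s\lambda^2\big).
\end{equation}

\begin{lemma}\label{lemma: critical}
The differential of $W_b$ vanishes at $(E,\theta,\lambda)$ if and only if there is a triple $(E,\phi,\psi)$ with
\begin{equation}\label{eq: embedding}
\theta=\phi+bs\psi,\qquad\lambda=\psi|_Z.
\end{equation}
At such a point we also have $\partial W_b/\partial b=0$.
\end{lemma}

\begin{proof}
Varying $\lambda$ gives the equation $\theta|_Z=bs\lambda$. Assume that it holds, so that $[\lambda,\theta|_Z]=0$. The first order deformations of $(E,\theta)$ form $\mathbb H^1([\fp\to\fp^\vee\otimes M_+])$, with the complex placed in degrees $0$ and $1$. What remains of $dW_b$ is the functional on this space induced by $\dot\theta\mapsto\Res\tr(\lambda\dot\theta)$.

The Serre dual of this complex is the first term of the exact sequence
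\[
0\to\mathcal C(-Z)\to\mathcal C\to\mathcal C|_Z\to0,\qquad \mathcal C=[\fp\otimes M'\xrightarrow{[\,\cdot\,,\theta]}\fp^\vee\otimes K(Z)].
\]
By the description of Serre duality through residues, our functional is, up to sign, the image of $\lambda\in\mathbb H^0(\mathcal C|_Z)$ in $\mathbb H^1(\mathcal C(-Z))$. It vanishes if and only if $\lambda$ extends to some $\psi\in H^0(\fp\otimes M')$ commuting with $\theta$. In that case $\phi=\theta-bs\psi$ vanishes on $Z$, so it is a section of $\fp^\vee\otimes M$. This proves the first claim.

For the second, $\tr(s\psi^2)$ is a global section of $K(Z)$. Its residue at $z_0$ vanishes by the residue theorem.
\end{proof}

\begin{lemma}\label{lemma: stability}
For $b\neq0$, a triple $(E,\phi,\psi)$ is stable if and only if the Higgs bundle $(E,\theta)$ with $\theta=\phi+bs\psi$ is stable.
\end{lemma}

\begin{proof}
Stability of $(E,\theta)$ clearly implies stability of the triple. Suppose that $(E,\theta)$ is not stable. By genericity it is not semistable. Let $F$ be its maximal destabilizing subobject. Then $\psi$ induces a morphism of parabolic Higgs bundles $F\to(E/F)\otimes M'$. This morphism vanishes on $Z$, since $bs\psi|_Z=\theta|_Z$ preserves $F|_Z$. So it takes values in $(E/F)\otimes M'(-Z)$, and it is zero by (i) and a comparison of slopes. Thus $F$ is invariant under $\psi$ and $\phi$, and the triple is not stable.
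\end{proof}

Let $\mathfrak U$ be an open substack of finite type of the stack of parabolic bundles with determinant $L$, which contains the bundles underlying stable triples and on which $H^0(\fp\otimes M'(-Z))=0$. By Serre duality $H^1(\fp^\vee\otimes M_+)=0$ on $\mathfrak U$. So the objects $(E,\theta,\lambda)$ with $E\in\mathfrak U$ form a vector bundle over the smooth stack $\mathfrak U$. Those with only scalar endomorphisms form an open substack, which is a $\mu_n$-gerbe over a smooth quasi-separated algebraic space $\cY$. The group $\Gamma$ acts on $\cY$, and $T$ acts by $(t_1\theta,t_2\lambda)$.

\begin{lemma}\label{lemma: chart}
For each $b$, formula (\ref{eq: embedding}) identifies $\cX$, up to nilpotents, with an open subspace of the critical locus of $W_b$ on $\cY$. It likewise identifies $\cX\times\mathbb A^1$ with an open subspace of the critical locus of $\widetilde W(y,b)=W_b(y)$ on $\cY\times\mathbb A^1$.
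\end{lemma}

\begin{proof}
Over $\mathfrak U$, the sections $\psi$ form the kernel of the map of vector bundles $H^0(\fp\otimes M'|_Z)\to H^1(\fp\otimes M'(-Z))$. So (\ref{eq: embedding}) is a closed immersion on the stack of all triples over $\mathfrak U$. Its image is the critical set by Lemma \ref{lemma: critical}, and stability is an open condition.

It remains to see that stable triples land in $\cY$. Let $a$ be an endomorphism of $(E,\theta,\lambda)$. Then $[a,\psi]\in H^0(\fp\otimes M'(-Z))=0$. So $a$ is an endomorphism of the stable triple, and hence a scalar.
\end{proof}

\subsection{Comparison of point-counts}

\begin{prop}\label{prop: comparison}
Let $k=\mathbb F_q$ and $h=\frac12(n^2-1)\deg Z$. For every determinant $L$ and every integer $c$ we have
\begin{align}
q^h\,\#_\nu\cV_{\SL}&=\#\cM_{+,\SL}-\frac q{q-1}\,\#\cM_{+,\SL}|_U,\label{eq: comparison SL}\\
q^h\,\#^c_{\nu,st}\cV_{\PGL}&=\#^c_{st}\cM_{+,\PGL}-\frac q{q-1}\,\#^c_{st}\cM_{+,\PGL}|_U.\label{eq: comparison PGL}
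\end{align}
\end{prop}

\begin{proof}
Fix $\gamma,\eta\in\Gamma$. In this proof $\cY$, $\cX$, $\cV$ and $\cM_+$ stand for the $\eta$-twisted forms of the $\gamma$-fixed loci in the corresponding $\SL$-spaces. The spaces $\cY$ and $\cM_+$ are still smooth. Lemma \ref{lemma: chart} still holds, because $W_b$ is $\Gamma$-invariant and $|\Gamma|$ is invertible in $k$.

Let $t$ be the trace function of $\cL^c_\gamma$, let $\ell=\rk\fp^\gamma\cdot\deg Z$, and put
\[
f=q^{F_M-\ell}\,t.
\]
These functions depend only on the underlying parabolic $\PGL$-bundle and its automorphism, so they are defined compatibly on all four spaces. We will prove
\begin{equation}\label{eq: sector}
(q-1)\sum_{y\in\cV(k)}q^{\nu}t(y)=q^{-h}\sum_{b\in k^\times}\ \sum_{y\in\cM_+(k)}q^{F_{M_+}}t(y)\,\epsilon(Q(y)/b).
\end{equation}
The sum of $\epsilon(Q/b)$ over $b\in k^\times$ is $q-1$ if $Q=0$, and $-1$ otherwise. So the case $\gamma=\eta=1$ gives (\ref{eq: comparison SL}). Summing over $\gamma$ and averaging over $\eta$ gives (\ref{eq: comparison PGL}), by (\ref{eq: twists}) and Remark \ref{rk: shift}.

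The function $W_0$ has weight $(1,1)$ for $T$. Let $S(\sigma)$ be the sums of Subsection \ref{subsection: torus} for $(\cY,W_0,\cX,f)$. For every $b$, the function $W_b$ has weight $2$ for the cocharacter $(1,1)$. Let $S_b$ be the corresponding sum for $(\cY,W_b,\cX,f)$. In particular $S_0=S(1,1)$.

\emph{Step 1. We show that $S(0,1)=\sum_{y\in\cV(k)}q^\nu t(y)$.}
By Lemma \ref{lemma: local sums} (b), we need the dimension of the cell $C_{(0,1)}(y)$ at $y\in\cV$. As a virtual representation,
\[
T_y\cY=R\Gamma((\fp^\gamma)^\vee\otimes M_+)-R\Gamma(\fp^\gamma)+H^0(\fp^\gamma\otimes M'|_Z).
\]
The scaling of $\psi$ is undone by the gauge transformation of weight $-j$ on $\fp_j$. So endomorphisms of degree $j$ have weight $-j$ in the first two terms and weight $1-j$ in the third. The negative degree part of $(\fp^\gamma)^\vee$ is $(\fp^\gamma_{>0})^\vee$. Hence
\begin{align*}
\dim C_{(0,1)}(y)&=\chi((\fp^\gamma_{>0})^\vee\otimes M_+)-\chi(\fp^\gamma_{<0})+\rk\fp^\gamma_{\leq0}\cdot\deg Z\\
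&=\ell+\rk\fp^\gamma_{>0}\cdot\deg M-\deg\fp^\gamma_{>0}-\deg\fp^\gamma_{<0}\\
&=\ell+\nu-F_M,
\end{align*}
where we used $\rk\fp^\gamma_{>0}=\rk\fp^\gamma_{<0}$. This proves the claim.

\emph{Step 2. We show that $\sum_{b\in k^\times}S_b=(q-1)S(0,1)$.}
Corollary \ref{cor: rotation} and Lemma \ref{lemma: limits} give
\[
S(0,1)=S(1,1)=S(1,0).
\]
Let $T$ act on $b\in\mathbb A^1$ with weight $(1,-1)$. Then $\widetilde W$ has weight $(1,1)$, and the embedding $\cX\times\mathbb A^1\to\cY\times\mathbb A^1$ is equivariant. Let $\widetilde S(\sigma)$ be the resulting sums. The weight of $b$ is non-negative on the cone spanned by $(1,0)$ and $(1,1)$, and positive in its interior. So Corollary \ref{cor: rotation} applies again and gives $\widetilde S(1,1)=\widetilde S(1,0)$.

The cocharacter $(1,1)$ fixes $b$, so $\widetilde S(1,1)=\sum_{b\in k}S_b$. For $(1,0)$ the fixed points have $b=0$, and each cell gains one dimension. So $\widetilde S(1,0)=qS(1,0)$ by Lemma \ref{lemma: local sums} (b). Subtracting $S_0$ proves the claim.

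\emph{Step 3. We compute $S_b$ for $b\neq0$.}
Let $V\to\cM_+$ be the vector bundle of rank $\ell$ with fibers $H^0(\fp^\gamma\otimes M'|_Z)$. In the coordinate $\lambda'=\lambda-\theta|_Z/(bs)$ we have
\[
W_b=Q(\theta)/b+B(\lambda'),\qquad B(\lambda')=-\tfrac b2\Res\tr(s\lambda'^2),
\]
and $B$ is a non-degenerate quadratic form on $V$. By Lemmas \ref{lemma: critical} and \ref{lemma: stability} and by (ii), the critical points of $Q$ on $\cM_+$ correspond bijectively to the points of $\cX$. Moreover, $\cY$ and $V$ share an open neighborhood of $\cX$ which is stable under $(1,1)$. So we may compute the cells in $V$.

The cell in $V$ at a fixed point $y\in\cX$ is a subbundle $V^+$ of the restriction of $V$ to the cell $C(y)$ in $\cM_+$. Let $z\in C(y)(k)$, and split $V$ equivariantly along the corresponding map $\mathbb A^1\to\cM_+$. Then $V_z^+$ is the sum of the pieces of weight at least $1$. The form $B$ is non-degenerate of weight $2$. So the weights are symmetric about $1$, and $(V_z^+)^\perp$ is the sum of the pieces of weight at least $2$. In particular $V^+_z$ contains its orthogonal.

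For any subspace $P\subset V_z$ containing its orthogonal, averaging over translations by $P^\perp$ shows that $\sum_{V_z}\epsilon(B)=\sum_P\epsilon(B)$. The sections vanishing on $Nz_0$ form a subspace equal to its orthogonal, so this common value is $q^{\ell/2}$. Therefore
\[
S_b=\sum_{y}q^{\ell/2}f(y)\sum_{z\in C(y)(k)}\epsilon(Q(z)/b),
\]
where $y$ runs over the fixed $k$-points of $\cM_+$ which are critical for $Q$. By Lemma \ref{lemma: local sums} (a), we may include all the other fixed points. Every point of $\cM_+$ has a unique limit, because the Hitchin map is proper. Hence
\[
S_b=\sum_{z\in\cM_+(k)}q^{F_M-\ell/2}\,t(z)\,\epsilon(Q(z)/b).
\]
Since $F_{M_+}=F_M+h-\ell/2$, the three steps together give (\ref{eq: sector}).
\end{proof}

\section{The monopole branch}\label{section: monopole}

Recall that $\deg M'=2g-2-\deg M$. In this section we write
\[
\Delta(F)=\pdeg F-\mu\rk F.
\]

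\subsection{A criterion for emptiness}

\begin{prop}\label{prop: empty}
If $\deg M'\leq\tau(d,\ba)$, then the monopole branch is empty.
\end{prop}

\begin{proof}
Let $(E,\phi,\psi)$ be a geometric point of the monopole branch. Then $\psi$ is nilpotent and non-zero. Let $m\geq1$ be maximal with $\psi^m\neq0$, and let $r$ be the rank of $\psi^m$. For $0\leq j\leq m$, let $I_j$ be the subbundle of $\ker\psi^{m+1-j}/\ker\psi^{m-j}$ generically spanned by the image of $\psi^j$. These bundles have rank $r$, and $\psi$ induces parabolic maps $I_j\to I_{j+1}\otimes M'$ which are generically isomorphisms.

The bundle $I_0$ is a proper quotient of the triple, and $I_m$ is a proper subobject. So $\Delta(I_0)>0>\Delta(I_m)$. By genericity no $\Delta(I_j)$ is zero. Hence two consecutive terms $I$ and $I'$ satisfy $\Delta(I)>0>\Delta(I')$.

The bundles $I$ and $I'$ are distinct graded pieces of one filtration of $E$. So their weights at $x$ can be written as $\alpha_{x,i_l}$ and $\alpha_{x,j_l}$ with $2r$ distinct indices. In bases adapted to the flags, a matrix entry of a parabolic map from weight $a$ to weight $a'$ vanishes at $x$ if $a'<a$. Expand the determinant of $I\to I'\otimes M'$, and order the $j_l$ according to a term of lowest order at $x$. This gives
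\[
\Delta(I')+r\deg M'-\Delta(I)\geq\sum_{x,l}\{\alpha_{x,j_l}-\alpha_{x,i_l}\}.
\]
Also $\Delta(I)\geq\{\sum_{x,l}\alpha_{x,i_l}-r\mu\}$, because the left side is positive and the two sides are congruent modulo $\mathbb Z$. Adding these inequalities and using $\Delta(I')<0$, we get $\deg M'>\tau(d,\ba)$.
\end{proof}

\subsection{Existence of stable chains}
The converse rests on a dimension count of the kind used for Lange's conjecture, cf.\ \cite{RT}.

\begin{prop}\label{prop: nonempty}
Let $k=\mathbb C$ and $g\geq1$. If $\deg M'>\tau(d,\ba)$, then the monopole branch is non-empty.
\end{prop}

\begin{proof}
A small change of the weights, with the multiplicities fixed, affects neither stability nor the inequality. So we may take the weights rational. Parabolic bundles are then vector bundles on a root stack of $X$, whose category of coherent sheaves is hereditary. Since $g\geq1$, Riemann--Roch gives
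\begin{equation}\label{eq: RR}
\chi(A,A')\leq\rk A\cdot\Delta(A')-\rk A'\cdot\Delta(A)
\end{equation}
for all parabolic bundles $A$ and $A'$.

Again since $g\geq1$, there is a connected cyclic \'etale cover $\pi$ of $X$ of any given degree. The direct image of a parabolic line bundle under $\pi$ is semistable, because its pull-back is a sum of line bundles of equal parabolic degree. In particular, semistable parabolic bundles exist for all ranks, degrees and weights.

\emph{Step 1. Construction of a chain.}
Choose $r$ and indices attaining the minimum in (\ref{eq: tau}), and take $\pi$ of degree $r$. Let $J$ be a parabolic line bundle on the cover with weights $\alpha_{x,i_l}$ at the $r$ points over $x$. We choose its degree so that $I=\pi_*J$ has $\Delta(I)=\{\sum\alpha_{x,i_l}-r\mu\}$, which is positive by genericity. Let $J'$ be $J\otimes\pi^*M'^{-1}$ twisted by the divisor of those points where $\alpha_{x,j_l}<\alpha_{x,i_l}$, and give it the weights $\alpha_{x,j_l}$. For $I'=\pi_*J'$ we obtain an injection $I\to I'\otimes M'$ between semistable bundles of rank $r$, with
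\[
\Delta(I')=r\big(\tau(d,\ba)-\deg M'\big)<0.
\]

Write $\Delta(I)=ra$ and $\Delta(I')=-r(a+c)$, with $a>0$. We may assume that $c\geq0$. Otherwise we replace $(I,I')$ by $(I'^\vee,I^\vee)$, construct a stable chain with the dual invariants, and dualize it.

Let $G$ be a semistable parabolic bundle of rank $n-2r$, carrying the remaining weights, with $\Delta(G)=rc$. This is possible if $n>2r$, since $I\oplus I'\oplus G$ is only required to have degree $d$. If $n=2r$, then $rc$ is an integer. In that case we twist $J'$ by an effective divisor of degree $rc$, which makes $c=0$, and we take $G=0$.

We now consider the smooth stack of inclusions $I'\subset P$ of parabolic bundles, where $I'$ and $G=P/I'$ have the above invariants. Consider the conditions that $I'$ and $G$ are semistable, and that $I'\otimes M'$ contains a semistable subsheaf $I$ with the above invariants. They define a non-empty open substack. For the last condition, note that $I$ deforms along with $I'$, since there is no $\on{Ext}^1$ from a bundle to a torsion sheaf. We take a very general point of this open substack, and put
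\[
E=I\oplus P,\qquad\phi=0,\qquad\psi:I\to I'\otimes M'\subset P\otimes M'.
\]
Twisting by a line bundle of degree zero gives $E$ the prescribed determinant. It remains to show that this triple is stable.

\emph{Step 2. Subbundles of $P$.}
For inclusions of sheaves $\mathbf A=(A_1\subset A)$ and $\mathbf A'=(A_1'\subset A')$, the complex $R\on{Hom}(\mathbf A,\mathbf A')$ is an extension of $R\on{Hom}(A_1,A_1')$ by $R\on{Hom}(A/A_1,A')$. So $\on{Ext}^2$ vanishes, and
\[
\chi(\mathbf A,\mathbf A')=\chi(A_1,A_1')+\chi(A/A_1,A').
\]
The stack of inclusions $\mathbf P=(I'\subset P)$ therefore has dimension $-\chi(\mathbf P,\mathbf P)$. The stack of exact sequences $0\to\mathbf A\to\mathbf P\to\mathbf A'\to0$ of inclusions has dimension $-\chi(\mathbf P,\mathbf P)+\chi(\mathbf A,\mathbf A')$. As $\mathbf P$ is very general, every such sequence has $\chi(\mathbf A,\mathbf A')\geq0$.

Let $F\subset P$ be a subbundle, and put $F_1=F\cap I'$ and $F_2=F/F_1\subset G$. Taking $\mathbf A=(F_1\subset F)$, we obtain
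\begin{equation}\label{eq: general}
\chi(F_1,I'/F_1)+\chi(F_2,P/F)\geq0.
\end{equation}

\emph{Step 3. Stability.}
Suppose that the triple is not stable. Its maximal destabilizing subobject is unique, and hence graded. So it has the form $F_0\oplus F$, with $F_0\subset I$, $F\subset P$ and $\Delta(F_0)+\Delta(F)>0$. Let $r_1=\rk F_1$. Invariance under $\psi$ gives $\rk F_0\leq r_1$, so $\Delta(F_0)\leq r_1a$. Hence $\Delta(F)>-r_1a$, and
\[
\Delta(P/F)=-ra-\Delta(F)<0.
\]
Since $I'$ is semistable, $\Delta(F_1)=-r_1(a+c)-\kappa$ with $\kappa\geq0$. Since $G$ is semistable and $\Delta(G)=rc\geq0$, we get
\[
\kappa+r_1c<\Delta(F_2)\leq rc.
\]
It follows that $\Delta(F_2)>0$ and $r\kappa<(r-r_1)\Delta(F_2)$. On the other hand, (\ref{eq: RR}) and $\rk(P/F)\geq r-r_1$ give
\[
\chi(F_1,I'/F_1)\leq r\kappa,\qquad\chi(F_2,P/F)\leq-(r-r_1)\Delta(F_2).
\]
The sum of the right-hand sides is negative, which contradicts (\ref{eq: general}).
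\end{proof}

\section{Topological mirror symmetry for an arbitrary twist}\label{section: proofs}

\subsection{Proof of topological mirror symmetry}

\begin{proof}[Proof of Theorem \ref{thm: all M} (a)]
Choose $Z$ and $s$ as in Subsection \ref{subsection: chart}, suitable for both $(d,\ba)$ and $(e,\ba')$. Since $\deg Z$ is even, formula (\ref{eq: d prime}) gives $d'_+\equiv d'$ modulo $n$. Thus $\beta^{d'_+}=\beta^{d'}$.

Spread out all the data, with the determinants of Proposition \ref{prop: input}, over a finitely generated ring $R\subset\mathbb C$. We may assume that $n!$ is invertible in $R$, that $\Gamma$ and $\mu_n$ are constant, and that conditions (i)--(iii) hold on all fibers. Fix a homomorphism $R\to\mathbb F_q$. Apply Proposition \ref{prop: input} (a) to the whole Hitchin base and to $U$. It shows that the right-hand side of (\ref{eq: comparison SL}) for $(d,\ba)$ equals the right-hand side of (\ref{eq: comparison PGL}) for $(e,\ba')$ and $c=d'$. Hence
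\[
\#_\nu\cV^{d,\ba}_{\SL}=\#^{d'}_{\nu,st}\cV^{e,\ba'}_{\PGL}.
\]
Theorem \ref{thm: Katz} completes the proof.
\end{proof}

\subsection{Proof of independence of the degree and the weights}

\begin{proof}[Proof of Theorem \ref{thm: finite field} and Theorem \ref{thm: all M} (b)]
The trace of a strongly parabolic Higgs field is a section of $M$, and it splits off because $n$ is invertible. Hence
\[
\#_\nu\cV^{d,\ba}_{\GL}=q^{h^0(M)}\sum_{L\in\on{Pic}^d(X)(k)}\#_\nu\cV^{L,\ba}_{\SL},
\]
where the superscript records the determinant. The same formula, with $h^0(M_+)$, holds for $\cM_{+,\GL}$. It also holds for the part of $\cM_{+,\GL}$ over the open set $U'$ where the trace-free part of the Higgs field has $Q\neq0$. Summing (\ref{eq: comparison SL}) over $L$ gives
\[
q^{h+h^0(M_+)-h^0(M)}\,\#_\nu\cV^{d,\ba}_{\GL}=\#\cM^{d,\ba}_{+,\GL}-\frac q{q-1}\,\#\cM^{d,\ba}_{+,\GL}|_{U'}.
\]
The right-hand side is independent of $d$ and $\ba$ by Proposition \ref{prop: input} (b). This is the first assertion of Theorem \ref{thm: finite field}. The upper bound holds because $\nu=0$ on $\cM_{\GL}$ and all other terms are positive. It is attained in the stated range by Proposition \ref{prop: empty}.

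Theorem \ref{thm: all M} (b) follows by spreading out and applying Theorem \ref{thm: Katz}.
\end{proof}

\subsection{The range of the uncorrected identities}

\begin{proof}[Proof of Theorem \ref{thm: range}]
By Proposition \ref{prop: empty}, the monopole branch for $(e,\ba')$ is empty. So Theorem \ref{thm: all M} gives
\[
E_{st}(\cM^{e,\ba'}_{\PGL},\beta^{d'})-E(\cM^{d,\ba}_{\SL})=\sum_{\cZ}(uv)^{\nu(\cZ)}E(\cZ),
\]
where $\cZ$ runs over the connected components of the monopole branch of $\cV^{d,\ba}_{\SL}$. The analogous formula holds for $E(\cM^{e,\ba'}_{\GL})-E(\cM^{d,\ba}_{\GL})$.

In case (a) the sums are empty by Proposition \ref{prop: empty}. In case (b) they are non-empty by Proposition \ref{prop: nonempty}. The part of highest total degree in $(uv)^{\nu}E(\cZ)$ is a positive multiple of $(uv)^{\nu+\dim\cZ}$. So a non-empty sum of such terms cannot vanish.
\end{proof}

The last argument also shows that, for $g\geq1$ and $G=\SL$ or $\GL$, we have $\mathbb E(\cV_G^{d,\ba})=E(\cM_G^{d,\ba})$ if and only if $\deg M\geq2g-2-\tau(d,\ba)$.

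\begin{example}\label{ex: rank two}
Let $n=2$ and $d=e=1$, with trivial flags and $g\geq2$. Then $\tau=1/2$. A point of the monopole branch is a non-zero map of line bundles $E_0\to E_1\otimes M'$, with $E_0\otimes E_1\cong L$ and $\deg E_0>\deg E_1$. The commutation relation forces $\phi=0$. The divisor of the map has degree $j$, where
\[
0\leq j<\deg M',\qquad j\not\equiv\deg M'\pmod 2.
\]
For each such $j$ we get the standard $\Gamma$-cover of $\on{Sym}^jX$, with $\nu=\deg M$. The group $\Gamma$ acts freely on it. Each non-trivial character of $\Gamma$ contributes the $j$-th exterior power of the first cohomology of the corresponding local system on $X$. So Theorem \ref{thm: all M} gives
\[
E_{st}(\cM_{\on{PGL}_2},\beta^{d'})-E(\cM_{\on{SL}_2})=(2^{2g}-1)(uv)^{\deg M}\sum_j\on{Coeff}_{t^j}\big((1-ut)(1-vt)\big)^{g-1}.
\]
The $j$-th term is homogeneous of degree $j$, and one of $j=0$, $j=1$ occurs as soon as $\deg M'\geq1$. Hence the uncorrected mirror identity holds if and only if $\deg M\geq2g-2$.
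\end{example}

\end{document}
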